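\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\db}{\bar\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Metric projections in Bergman spaces and the zeros of extremal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Hardy space $H^p$, the extremal function of a linear functional with a rational kernel is a finite Blaschke product times the $2/p$-th power of a rational function. Khavinson and Stessin found a similar formula in the Bergman space $A^p$ for $1<p<\infty$, but left open whether the Blaschke product is finite. We prove that it is. Our theorem holds for all $1\le p<\infty$ and for every kernel that is analytic on the closed disk. For combinations of given point evaluations, the number of zeros is bounded independently of the coefficients. If $p\ge2$ and the kernel is a polynomial of degree $n$, there are at most $n$ zeros, and this is sharp. The proofs use Birkhoff-James orthogonality to obtain a first-order differential system for the inner factor, together with a Liouville theorem for that system.
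\end{abstract}

\section{Introduction}

An extremal function for a linear functional is a unit vector at which the functional attains its norm. Such functions describe metric projections. For example, let $X$ be a Banach space of analytic functions, and let $M$ be the subspace of functions vanishing at finitely many given points. If $g^*$ is the element of $M$ nearest to $\phi\notin M$, then a multiple of the error $\phi-g^*$ is extremal for a linear combination of the evaluations at those points.

In the Hardy spaces $H^p$, the form of these functions has been known since the work of Macintyre and Rogosinski \cite{MR} (see also \cite[Chapter 8]{Duren}). Each is a finite Blaschke product times $R^{2/p}$, with $R$ rational. Recently, B\'en\'eteau, Cheng, Felder, Khavinson, Manolaki, and Maronikolakis \cite{BCFKMM} showed that the error in projecting $1$ onto $JH^p$ is $(1-\overline{J(0)}J)^{2/p}$, for any inner function $J$ with $J(0)\neq0$. Their idea is to write the outer factor as a $2/p$-th power, so that the nonlinear Birkhoff-James orthogonality condition can be checked by analyticity. They then show that no further inner factor occurs. For $0<p<1$, Brevig and S\o vik \cite{BS} have proved that extremal functions in $H^p$ are always outer.

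Here we work in the Bergman spaces
\[
A^p:=\Big\{g\in\operatorname{Hol}(\D):\ \|g\|_p^p:=\int_\D|g|^p\,dA<\infty\Big\},\qquad 1\le p<\infty,
\]
where $dA$ is normalized area measure on the unit disk $\D$. We write $dm$ for normalized arc length on $\T=\partial\D$. Given a nonzero function $k$ analytic on $\overline\D$, called the \emph{kernel}, we study the function $f$ satisfying
\begin{equation}\label{problem}
\|f\|_p=1,\qquad L(f)=\|L\|,\qquad\text{where } L(g)=\int_\D g\,\overline k\,dA .
\end{equation}

Much less is known in this setting, because dividing out a Blaschke factor changes the norm. Ryabykh \cite{Ry} proved for $p>1$ that $f\in H^p$. Ferguson \cite{Fe1,Fe2} extended that theorem and solved several cases explicitly. The closest result to ours is due to Khavinson and Stessin \cite{KS}. Using the regularity theory of degenerate elliptic equations, they showed that if $1<p<\infty$ and $L$ is a finite combination of point evaluations, then $f=BR^{2/p}$ with $R$ rational and $B$ a Blaschke product. Their theorem allows $B$ to have infinitely many zeros, accumulating at the zeros of $R$ on $\T$. Whether this can happen was left open (see \cite{KS} and the surveys \cite{BK1,BK2}), and to our knowledge it has remained so. We consider three questions:
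\begin{itemize}
\item[-] Is the Blaschke product always finite?
\item[-] Does the formula hold for $p=1$, and for kernels that are analytic but not rational?
\item[-] How many zeros can $f$ have?
\end{itemize}

The first two have affirmative answers. Instead of verifying a candidate, as is done in \cite{BCFKMM}, we write the outer factor of the unknown $f$ as $R^{2/p}$ and ask what orthogonality imposes on the inner factor. The result is a first-order system, whose behavior near $\T$ can be determined by rescaling.

The sections are arranged as follows:
\begin{itemize}
\item[-] Section \ref{prelim} records the orthogonality relation and compares $f$ with its rotations.
\item[-] Section \ref{form} proves the main result, Theorem \ref{main}, and applies it to metric projections.
\item[-] Section \ref{count} gives a uniform bound for the number of zeros, and the sharp bound for polynomial kernels when $p\ge2$.
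\item[-] Section \ref{concl} lists some questions that we have not settled.
\end{itemize}

\section{Preliminaries: Birkhoff-James Orthogonality and Rotations}\label{prelim}

Fix $1\le p<\infty$ and $1<\varrho<\infty$, and let $k=\sum k_jz^j\not\equiv0$ be analytic in $|z|<\varrho$. The formula $L(g)=\sum g_j\overline{k_j}/(j+1)$ defines $L$ for every $g=\sum g_jz^j$ analytic near $\{|z|\le1/\varrho\}$. If $r>1/\varrho$ and $g$ is analytic near $\{|z|\le r\}$, Cauchy's estimates give
\begin{equation}\label{Lbound}
|L(g)|\le C_r\max_{|z|=r}|g(z)|.
\end{equation}
Hence \eqref{problem} has a solution $f$, by Montel's theorem and Fatou's lemma. We scale $k$ so that $\|L\|=1$, and we put
\[
w=|f|^p,\qquad \Psi=|f|^{p-2}\overline f .
\]
Note that $\Psi$ is locally bounded, $w$ is locally Lipschitz, $f\Psi=w$, and $\frac p2f'\Psi=\partial w$.

The function $f$ is orthogonal to $\ker L$ in the Birkhoff-James sense, meaning that $\|f+g\|_p\ge\|f\|_p$ for $g\in\ker L$. Differentiating the norm gives James's criterion \cite{Ja}:
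\begin{equation}\label{BJ}
\int_\D g\,\Psi\,dA=L(g),\qquad g\in A^p .
\end{equation}
This is valid for $p=1$ as well, since $f\neq0$ almost everywhere. By H\"older's inequality and its case of equality, \eqref{BJ} characterizes $f$, and $f$ is unique.

Rotations were used to prove regularity for problems of this kind by Khavinson, McCarthy, and Shapiro \cite{KMS}. The following version includes $p=1$. For real $t\ne0$, let
\[
f_t(z)=f(e^{it}z),\qquad g_t(z)=\frac{f_t(z)-f(z)}{itz}.
\]
Then $g_t\in A^p$, and $g_t\to f'$ locally uniformly as $t\to0$.

\begin{Lemma}\label{rot}
The function $f$ belongs to $H^p$, and for every $\xi\in C^\infty(\overline\D)$,
\begin{equation}\label{rotid}
\lim_{t\to0}\frac p2\int_\D \xi\,g_t\Psi\,dA=\int_\T\xi\,\overline z\,w\,dm-\int_\D w\,\partial\xi\,dA .
\end{equation}
\end{Lemma}

\begin{proof}
Set $D_t=|f_t|^p+(p-1)w-p\Re(f_t\Psi)$. Young's inequality gives
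\[
D_t\ge p\big(|f_t\Psi|-\Re(f_t\Psi)\big)\ge0 .
\]
The smooth function $t\mapsto\Re L(f_t)$ has its maximum at $0$. So, by \eqref{BJ},
\[
\int_\D D_t\,dA=p\big(1-\Re L(f_t)\big)=O(t^2).
\]
Since $(\Im a)^2\le2|a|(|a|-\Re a)$, we have $|\Im(f_t\Psi)|^2\le2|f_t\Psi|D_t$. On any annulus $E=\{r<|z|<1\}$, the Cauchy-Schwarz and H\"older inequalities therefore give
\[
\int_E|\Im(f_t\Psi)|\,dA\le C|t|\Big(\int_Ew\,dA\Big)^{1/2}.
\]
On compact subsets of $\D$, the quotient $p\,t^{-1}\Im(f_t\Psi)$ converges uniformly to $p\Re(zf'\Psi)=r\partial_rw$. It follows that $r\partial_rw\in L^1(\D)$ and that the convergence holds in $L^1(\D)$. In particular, $f\in H^p$.

For the real part we use $p\Re((f_t-f)\Psi)=|f_t|^p-w-D_t$. Thus, for $\varphi\in C^\infty(\overline\D)$,
\begin{align*}
\lim_{t\to0}\frac pt\int_\D\varphi\,(f_t-f)\Psi\,dA
&=-\int_\D w\,\partial_\theta\varphi\,dA+i\int_\D\varphi\,r\partial_rw\,dA\\
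&=2i\Big(\int_\T\varphi w\,dm-\int_\D w\,\partial(z\varphi)\,dA\Big).
\end{align*}
In the last step we integrated by parts in $r$ and used $r\partial_r-i\partial_\theta=2z\partial$. Taking $\varphi=\xi/z$ proves \eqref{rotid} when $\xi$ vanishes near $0$. When $\xi$ has compact support in $\D$, it follows from $\frac p2f'\Psi=\partial w$. Every $\xi$ is a sum of two such functions.
\end{proof}

\section{The form of the extremal function}\label{form}

\subsection{The outer factor}

Identity \eqref{bdry} below is known for $p>1$; compare \cite{KS,Fe1}.

\begin{Proposition}\label{outer}
If $\xi$ is analytic on $\overline\D$, then
\begin{equation}\label{bdry}
\int_\T\xi\,\overline z\,w\,dm=L\Big(\xi'f+\frac p2\,\xi f'\Big).
\end{equation}
Moreover, $f=IR^{2/p}$, where $I$ is inner and $R$ is analytic in $|z|<\varrho$ with no zeros in $\D$.
\end{Proposition}

\begin{proof}
To obtain \eqref{bdry}, apply \eqref{BJ} to $\xi g_t$ and to $\xi'f$ in \eqref{rotid}. Now take $\xi=z^{j+1}$. By \eqref{Lbound}, the Fourier coefficients $\tau_j=\overline{\tau_{-j}}$ of $w|_\T$ are $O(r^{|j|})$ for every $r>1/\varrho$. So
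\[
T(z)=\sum_{j\in\mathbb Z}\tau_jz^j
\]
is analytic for $1/\varrho<|z|<\varrho$, and it equals $w$ almost everywhere on $\T$.

The zeros of $T$ on $\T$ are finite in number and of even order. Hence $T=|P_0e^h|^2$ on $\T$, where $P_0$ is a polynomial with all its zeros on $\T$ and $h$ is analytic on $\overline\D$. The function $R=P_0e^h$ is outer, and the identity
\begin{equation}\label{TRR}
T(z)=R(z)\,\overline{R(1/\overline z)}
\end{equation}
continues it to $|z|<\varrho$. Since $f\in H^p$ and $|f|^p=|R|^2$ on $\T$, the outer factor of $f$ is $R^{2/p}$.
\end{proof}

We next express orthogonality as a system of equations for $I$. The underlying potential $V$ also appears in \cite{KS}. Derivatives are taken in the sense of distributions.

\begin{Proposition}\label{potential}
There is a continuous function $U$ on $\{|z|>1/\varrho\}$ that vanishes for $|z|\ge1$ and satisfies $|\db U|\le|R|^2\mathbf 1_\D$. For $1/\varrho<|z|<1$,
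\begin{equation}\label{sysdisk}
\db(IU)=|R|^2|I|^p,\qquad
\partial(IU)-\frac{R'}{R}\,IU-\frac p2\,I'U=\frac{T}{z^2}.
\end{equation}
On each compact set, $U$ is bounded in terms of $p$, $\sup_\D|R|$, and the constants in \eqref{Lbound}.
\end{Proposition}

\begin{proof}
For $g\in A^p$ and $|z|>1/\varrho$, $|z|\neq1$, put
\[
V_g(z)=\int_\D\frac{g(\zeta)\Psi(\zeta)}{z-\zeta}\,dA(\zeta)-L\Big(\frac{g}{z-\cdot}\Big),\qquad V=V_1 .
\]
The last term is analytic in $|z|>1/\varrho$. By \eqref{BJ}, $V_g(z)=0$ for $|z|>1$. Applying \eqref{BJ} to $(g(\zeta)-g(z))/(z-\zeta)$ gives
\begin{equation}\label{mult}
V_g(z)=g(z)V(z),\qquad 1/\varrho<|z|<1 .
\end{equation}

Let $U=V_g$ with $g=R^{2/p}$. Then $|g\Psi|=|R|^2|I|^{p-1}\le|R|^2$, and the Cauchy transform of a bounded function on $\D$ is continuous in the plane. So $U$ extends continuously across $\T$, satisfies $\db U=g\Psi\mathbf 1_\D$, and has the stated bounds. The first equation in \eqref{sysdisk} follows, and $IU=V_f$ by \eqref{mult}.

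For the second equation, fix $z$ with $1/\varrho<|z|<1$. Choose $\sigma\in C_c^\infty(\D)$ equal to $1$ near $z$, and apply \eqref{rotid} with $\xi(\zeta)=(1-\sigma(\zeta))/(z-\zeta)$. This gives
\begin{align*}
\lim_{t\to0}\frac p2\int_\D\frac{g_t\Psi}{z-\zeta}\,dA
&=\int_\D\frac{\sigma\,\partial w}{z-\zeta}\,dA-\int_\D w\,\partial_\zeta\Big(\frac{1-\sigma}{z-\zeta}\Big)dA+\int_\T\frac{\overline\zeta\,w}{z-\zeta}\,dm\\
&=\partial_z\int_\D\frac{w}{z-\zeta}\,dA-\sum_{j\ge2}\tau_jz^{j-2}.
\end{align*}
Letting $t\to0$ in $g_tV=V_{g_t}$, we find
\[
\frac p2f'V=\partial V_f-\sum_{j\ge2}\tau_jz^{j-2}-G(z),\qquad
G(z)=L\Big(\frac{f}{(z-\cdot)^2}+\frac p2\,\frac{f'}{z-\cdot}\Big).
\]
For $|z|>1$, identity \eqref{bdry} with $\xi=1/(z-\cdot)$ shows that $G(z)=\sum_{j\le1}\tau_jz^{j-2}$. Both sides are analytic for $|z|>1/\varrho$, so they agree there. Hence $\partial V_f-\frac p2f'V=T/z^2$. This is the second equation, because $\frac p2f'V=\frac p2I'U+(R'/R)IU$.
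\end{proof}

\subsection{The inner factor}

Let $\HH$ be the upper half-plane, with variable $\lambda=x+iy$, and write $Q^\#(\lambda)=\overline{Q(\overline\lambda)}$. Let $Q$ be analytic in a disk centered on $\mathbb R$, or in the plane, with no zeros in $\HH$. We call $(J,U)$ a \emph{solution for $Q$} if, on the part of this domain lying in $\HH$, the function $J$ is analytic with $|J|\le1$, the function $U$ is continuous, and
\begin{equation}\label{sys}
|\db U|\le|Q|^2,\qquad \db(JU)=|Q|^2|J|^p,\qquad
\partial(JU)-\frac{Q'}{Q}\,JU-\frac p2\,J'U=-QQ^\# .
\end{equation}
The last equation shows that $J\not\equiv0$. We will also require the growth condition
\begin{equation}\label{growth}
|U(\lambda)|\le C\,y\,|Q(\lambda)|^2 .
\end{equation}

Suppose that $Q_\nu\to Q\not\equiv0$ locally uniformly and that $(J_\nu,U_\nu)$ is a solution for $Q_\nu$ satisfying \eqref{growth} with a fixed $C$. Then a subsequence converges locally uniformly in $\HH$ to a solution for $Q$ satisfying \eqref{growth}. Indeed, Montel's theorem applies to $J_\nu$. The $U_\nu$ are locally equicontinuous because $U_\nu$ and $\db U_\nu$ are locally bounded. The relations \eqref{sys} then pass to the limit.

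The following Liouville theorem is the main step. For $l=0$, the weight $\chi$ in its proof is a half-plane form of the positive biharmonic kernels used for contractive divisors in \cite{He,DKSS}. The rescaling argument is modeled on monotonicity formulas for the obstacle problem \cite{We}.

\begin{Lemma}\label{liouville}
Let $l\ge0$ be an integer, and let $(J,U)$ be a solution for $Q(\lambda)=\lambda^l$ on $\HH$ that satisfies \eqref{growth}. Then $J$ is a unimodular constant.
\end{Lemma}

\begin{proof}
Put $n=l+1$ and $v=JU$. Suppose first that $J$ is a constant $c$. Then $X=v/\lambda^l$ satisfies $\db X=|c|^p\,\overline\lambda{}^{\,l}$ and $\partial X=-\lambda^l$. So $X=(|c|^p\,\overline\lambda{}^{\,n}-\lambda^n)/n+\text{const}$. By \eqref{growth}, $X$ tends to $0$ on the real axis. Therefore
\begin{equation}\label{flat}
|J|=1,\qquad v=\lambda^l(\overline\lambda{}^{\,n}-\lambda^n)/n .
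\end{equation}

In general, write $\lambda=e^{s+i\vartheta}$. On the strip $0<\vartheta<\pi$, set
\[
u=|J|^p,\qquad a=v\,\lambda^{-2l-1},\qquad \chi=\sin^2n\vartheta .
\]
Then $u$ is bounded and subharmonic, $|a|\le C\sin\vartheta$, and the second relation in \eqref{sys} reads
\[
(\partial_s+i\partial_\vartheta)\,a=2e^{-2in\vartheta}u .
\]
For $\eta=\eta(s)\ge0$ in $C_c^\infty(\mathbb R)$, we obtain
\[
2\iint\eta\,u\cos2n\vartheta=-\iint\eta'\Re a,\qquad
\iint\eta\chi\,\Delta u=\iint u\,\Delta(\eta\chi).
\]
To justify these, insert a cutoff that vanishes within $\delta$ of the edges of the strip and equals $1$ beyond $2\delta$. The errors are $O(\delta)$, since $a$ vanishes to first order and $\chi$ to second order at the edges. As $\chi''=2n^2\cos2n\vartheta$, the two identities combine to
\begin{equation}\label{mono}
\iint\eta\chi\,\Delta u=\iint\big(\eta''u\chi-n^2\eta'\Re a\big).
\end{equation}

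Fix a smooth nondecreasing function $\gamma$ with $\gamma=0$ on $(-\infty,-1]$ and $\gamma=1$ on $[1,\infty)$. Define
\[
E(S)=\iint\big(\gamma''(s-S)\,u\chi-n^2\gamma'(s-S)\Re a\big),
\]
which is a bounded function of $S$. Take $\eta(s)=\gamma(s+S)-\gamma(s-S)$ in \eqref{mono} and let $S\to\infty$. By monotone convergence,
\begin{equation}\label{mass}
\iint\chi\,\Delta u=\lim_{S\to\infty}\big(E(-S)-E(S)\big)<\infty .
\end{equation}

The dilates $\big(J(e^S\lambda),\,e^{-(2l+1)S}U(e^S\lambda)\big)$ are solutions for $\lambda^l$ with the same constant $C$. Let $(J_*,U_*)$ be a limit of them along a sequence $S\to+\infty$ or $S\to-\infty$. The positive measure $\chi\,\Delta u$ is finite, so $\chi\,\Delta|J_*|^p=0$. Since $\Delta|J_*|^p=p^2|J_*|^{p-2}|J_*'|^2$ off the zeros of $J_*$, the function $J_*$ is constant. Thus every such limit is given by \eqref{flat}.

By dominated convergence, $E(S)$ therefore has the same limit at $+\infty$ and at $-\infty$. Now \eqref{mass} gives $\chi\,\Delta u=0$. So $J$ is constant, and \eqref{flat} applies.
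\end{proof}

We now pass to the coordinate $z=\zeta_0e^{i\lambda}$ near a point $\zeta_0\in\T$. Put
\[
\widetilde R(\lambda)=zR(z),\qquad \widetilde I(\lambda)=I(z),\qquad \widetilde U(\lambda)=izU(z).
\]
Since $dz/d\lambda=iz$, equations \eqref{TRR} and \eqref{sysdisk} say that $(\widetilde I,\widetilde U)$ is a solution for $\widetilde R$ near $0$. In addition, $\widetilde U$ is continuous in a full neighborhood of $0$, vanishes for $y\le0$, and satisfies $|\db\widetilde U|\le|\widetilde R|^2$ throughout that neighborhood.

The next proposition allows the kernel to vary, which will be needed in Section \ref{count}.

\begin{Proposition}\label{blowup}
Let $f_\nu=I_\nu R_\nu^{2/p}$ be the extremal functions of normalized kernels $k_\nu$ that are locally uniformly bounded in $|z|<\varrho$. Suppose that $R_\nu\to R\not\equiv0$ uniformly near $\overline\D$. Fix $\zeta_0\in\T$, and let $\rho_{\nu,1},\dots,\rho_{\nu,l}$ be the zeros of $\widetilde R_\nu$ that tend to $0$, where $l\geq0$ is the order of $R$ at $\zeta_0$.

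Let $\lambda_\nu=x_\nu+iy_\nu\to0$ in $\HH$. Then, along a subsequence, the following hold.
\begin{itemize}
\item[(a)] The functions $\widetilde I_\nu(x_\nu+y_\nu\lambda)$ converge locally uniformly in $\HH$ to a function $J\not\equiv0$.
\item[(b)] Each sequence $(\rho_{\nu,j}-x_\nu)/y_\nu$ converges on the Riemann sphere. If all the finite limits equal one real number, or if there are none, then $J$ is a unimodular constant.
\end{itemize}
\end{Proposition}

\begin{proof}
We drop the tildes. For small $\delta$ and large $\nu$, we may write $R_\nu=E_\nu\prod_j(\lambda-\rho_{\nu,j})$ on $|\lambda|\le2\delta$. Here $\Im\rho_{\nu,j}\le0$, and $E_\nu$ converges uniformly to a function without zeros.

We first prove \eqref{growth}. Let $\lambda\in\HH$, $\xi\in\overline\HH$, and $\Im\rho\le0$. Then $|\lambda-\rho|\ge y$ and $|\xi-\overline\lambda|\ge\max(y,|\xi-\lambda|)$. Hence $|\xi-\rho|\le2|\lambda-\rho|\,|\xi-\overline\lambda|/y$. For $|\lambda|,|\xi|\le2\delta$, this gives
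\begin{equation}\label{doubling}
|R_\nu(\xi)|\le C\,|R_\nu(\lambda)|\,\big(|\xi-\overline\lambda|/y\big)^l .
\end{equation}
Take a smooth function $\sigma$ supported in $|\xi|<2\delta$ and equal to $1$ for $|\xi|\le\delta$. On the support of $\nabla\sigma$, the functions $U_\nu$ and $1/R_\nu$ are uniformly bounded. So $|\db(\sigma U_\nu)|\le C|R_\nu|^2$.

Because $\sigma U_\nu$ vanishes in the lower half-plane, the Cauchy-Pompeiu formula applies to its product with $(\xi-\overline\lambda)^{-2l-2}$. For $\lambda\in\HH$ with $|\lambda|<\delta$, it gives
\[
U_\nu(\lambda)=\int_\HH\frac{\db(\sigma U_\nu)(\xi)}{\lambda-\xi}\Big(\frac{2iy}{\xi-\overline\lambda}\Big)^{2l+2}dA(\xi),
\]
where $dA$ is Lebesgue measure divided by $\pi$. By \eqref{doubling} and scaling,
\[
|U_\nu(\lambda)|\le C|R_\nu(\lambda)|^2\int_\HH\frac{y^2\,dA(\xi)}{|\lambda-\xi|\,|\xi-\overline\lambda|^2}=C'y\,|R_\nu(\lambda)|^2,
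\]
with $C'$ independent of $\nu$.

Now rescale. The pair
\[
\Big(I_\nu(x_\nu+y_\nu\lambda),\ \frac{U_\nu(x_\nu+y_\nu\lambda)}{y_\nu|R_\nu(\lambda_\nu)|^2}\Big)
\]
is a solution for $Q_\nu(\lambda)=R_\nu(x_\nu+y_\nu\lambda)/R_\nu(\lambda_\nu)$, on domains that exhaust $\HH$. It satisfies \eqref{growth} with constant $C'$. Up to a factor tending to $1$,
\[
Q_\nu(\lambda)=\prod_{j=1}^l\Big(1+(\lambda-i)\frac{y_\nu}{\lambda_\nu-\rho_{\nu,j}}\Big),\qquad \Big|\frac{y_\nu}{\lambda_\nu-\rho_{\nu,j}}\Big|\le1 .
\]
Along a subsequence, $Q_\nu$ therefore converges to a polynomial $Q$ with $Q(i)=1$, whose zeros are the finite limits in (b). Along a further subsequence, the rescaled pairs converge to a solution $(J,U)$ for $Q$ satisfying \eqref{growth}. This proves (a).

Under the hypothesis of (b), $Q=c(\lambda-b)^{l'}$ with $b$ real and $l'\ge0$. Translate by $b$, divide $U$ by $|c|^2$, and apply Lemma \ref{liouville}.
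\end{proof}

\begin{Theorem}\label{main}
Let $1\le p<\infty$, and let $k\not\equiv0$ be analytic in $|z|<\varrho$ for some $\varrho>1$. Then the solution of \eqref{problem} is
\[
f=B\,R^{2/p},
\]
where $B$ is a finite Blaschke product and $R$ is analytic in $|z|<\varrho$ with no zeros in $\D$.
\end{Theorem}

\begin{proof}
By Proposition \ref{outer}, $f=IR^{2/p}$. Let $z_\nu\in\D$ tend to a point $\zeta_0\in\T$, and write $z_\nu=\zeta_0e^{i\lambda_\nu}$ with $\lambda_\nu\to0$. Apply Proposition \ref{blowup} with $f_\nu=f$. All the $\rho_{\nu,j}$ equal $0$, so the hypothesis of (b) holds. Hence $|I(z_\nu)|\to|J(i)|=1$ along a subsequence.

Since the sequence was arbitrary, $|I(z)|\to1$ uniformly as $|z|\to1$. Thus $I$ has finitely many zeros. Dividing them out and applying the maximum principle to the quotient and its reciprocal, we see that $I$ is a finite Blaschke product.
\end{proof}

\subsection{Consequences and corollaries}

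By Theorem \ref{main}, $f$ continues analytically across all but finitely many points of $\T$. When $p=1$, the function $f=BR^2$ continues across the whole circle.

For the functionals considered in \cite{KS}, the factor $R$ is rational. Let $b_1,\dots,b_s\in\D$ be distinct, let $n_1,\dots,n_s\ge1$, and put $d=\sum_i(n_i+1)$. Consider a nonzero functional
\begin{equation}\label{pointev}
L(g)=\sum_{i=1}^s\sum_{j=0}^{n_i-1}c_{ij}\,g^{(j)}(b_i).
\end{equation}
Its kernel is rational, with poles only among the points $1/\overline{b_i}$.

\begin{Corollary}\label{rational}
Let $1\le p<\infty$. The extremal function of \eqref{pointev} is
\begin{equation}\label{KSform}
f(z)=B(z)\left[\frac{P(z)}{\prod_{i=1}^s(1-\overline{b_i}z)^{n_i+1}}\right]^{2/p},
\end{equation}
where $B$ is a finite Blaschke product and $P$ is a polynomial of degree at most $d-2$ with no zeros in $\D$.
\end{Corollary}

\begin{proof}
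Let $W=\prod_i(z-b_i)^{n_i+1}$. The right side of \eqref{bdry} vanishes for $\xi=z^jW$ with $j\ge0$. So the Fourier coefficients of $Ww$ of index at most $1$ are zero. The nonnegative function $|W|^2w$ then has spectrum in $[2-d,\infty)$, and hence in $[2-d,d-2]$. By the Fej\'er-Riesz theorem it equals $|P|^2$, with $P$ as stated. This identifies $R$, and Theorem \ref{main} completes the proof.
\end{proof}

\begin{Corollary}
Let $1\le p<\infty$, and let $M\subset A^p$ consist of the functions vanishing to order at least $n_i$ at each $b_i$. If $g^*$ is the metric projection of $\phi\in A^p\setminus M$ onto $M$, then $\phi-g^*$ has the form \eqref{KSform}. Equivalently, so does the solution of least norm to any nonzero interpolation problem with these nodes and multiplicities.
\end{Corollary}

\begin{proof}
Put $f=(\phi-g^*)/\|\phi-g^*\|_p$. Since $f$ is orthogonal to $M$, the functional $g\mapsto\int_\D g\,|f|^{p-2}\overline f\,dA$ vanishes on $M$. It is therefore of the form \eqref{pointev}, and $f$ is its extremal function.
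\end{proof}

\begin{Example}
Zeros of $R$ on $\T$, which are the case left open in \cite{KS}, do occur and can have any order. Let $R$ be a polynomial of degree $n$ with no zeros in $\D$, and let $f=R^{2/p}$, normalized in $A^p$ (compare \cite{Fe2}). Then $\Psi=R^{1-2/p}\,\overline R$. If $g$ vanishes to order $n+1$ at $0$, then $g\Psi$ has mean zero on every circle $|z|=r<1$. So $f$ is extremal for a polynomial kernel of degree at most $n$.
\end{Example}

\section{Counting the zeros}\label{count}

We first show that the functions \eqref{KSform} with given nodes lie in a family with finitely many parameters.

\begin{Theorem}\label{uniform}
Let $1\le p<\infty$. The degree of $B$ in \eqref{KSform} is bounded by a constant that depends only on $p$, the $b_i$, and the $n_i$.
\end{Theorem}

\begin{proof}
Suppose that $\deg B_\nu\to\infty$ for some functionals $L_\nu$ of norm one of the form \eqref{pointev}. These lie in a finite-dimensional space. Passing to a subsequence, we may assume that $L_\nu\to L$ and that $f_\nu\to f$ locally uniformly. Then $L(f)=1$, so $f\not\equiv0$. By \eqref{bdry} with $\xi=z$, the integrals $\int_\T|R_\nu|^2dm$ are bounded, and they are at least $\|f_\nu\|_p^p=1$. So we may also assume that $P_\nu\to P\not\equiv0$. Proposition \ref{blowup} now applies.

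By Hurwitz's theorem, the number of zeros of $B_\nu$ in any compact subset of $\D$ is bounded. After passing to a subsequence, there is therefore a point $\zeta_0\in\T$ such that $\widetilde I_\nu$ has at least $\nu$ zeros in $\HH\cap\{|\lambda|<1/\nu\}$. Let $Z_\nu$ be the set of these zeros, and put
\[
\Lambda_\nu=\HH\cap\big\{\Re\rho_{\nu,j}+i\,|\rho_{\nu,j}-\overline{\rho_{\nu,j'}}|:\ 1\le j,j'\le l\big\}.
\]

We claim that for some $D$ and all large $\nu$, every point of $Z_\nu$ lies within hyperbolic distance $D$ of $\Lambda_\nu$. If not, there are points $\lambda_\nu\in Z_\nu$, along a subsequence, whose distance from $\Lambda_\nu$ tends to infinity. Apply Proposition \ref{blowup} to them. Suppose that $b$ and $b'$ are finite limits in (b), possibly equal, with $b\ne\overline{b'}$. Then a rescaled point of $\Lambda_\nu$ converges to $\Re b+i|b-\overline{b'}|\in\HH$, contrary to the choice of $\lambda_\nu$. So the hypothesis of (b) holds, and $J$ is a unimodular constant. But $J(i)=0$. This proves the claim.

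The set $\Lambda_\nu$ has at most $l^2$ points. Hence there are $\lambda_\nu\in\Lambda_\nu$ such that the number of zeros of $\widetilde I_\nu$ within distance $D$ of $\lambda_\nu$ tends to infinity. Since $\lambda_\nu\to0$, this contradicts (a) and Hurwitz's theorem.
\end{proof}

\subsection{The sharp bound for polynomial kernels}

Suppose that an extremal function in $H^p$ for a polynomial kernel had too many zeros. One could then test orthogonality against its product with a rational function that is positive on $\T$, and reach a contradiction. The real part of such a rational function changes sign in $\D$, so in $A^p$ we need a substitute for positivity.

\begin{Lemma}\label{positive}
Let $Q$ be a polynomial of degree $N\ge1$ with all its zeros on $\T$. Suppose that $\Xi=cQ^2/z^N$ is nonnegative on $\T$, where $|c|=1$. Let $\omega$ be a finite product of nonnegative powers of moduli of nonzero bounded analytic functions on $\D$. Then
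\[
\int_\D\omega\,|z|^{2N}\Re\Xi\,dA>0 .
\]
\end{Lemma}

\begin{proof}
If $\zeta_1,\dots,\zeta_N$ are the zeros of $Q$, then
\[
-\frac{z\,\Xi'}{\Xi}=\frac{NQ-2zQ'}{Q}=\sum_{j=1}^N\frac{\zeta_j+z}{\zeta_j-z}=:H .
\]
This function has positive real part, so it has no zeros in $\D$. Put
\[
\chi=1-\cos(\arg\Xi),\qquad u=\omega\,|z|^{N+2}\,|Q/H|^2 .
\]
The function $\log u$ is subharmonic, and hence so is $u$. Off the zeros of $u$ we have $\Delta u=u|\nabla\log u|^2$, which is positive on a dense open set. Also, $\Delta\chi=|H/z|^2\cos(\arg\Xi)$ for $z\neq0$. Therefore
\[
u\,\Delta\chi=\omega\,|z|^{2N}\Re\Xi .
\]
It remains to show that $\int u\,\Delta\chi\,dA=\int\chi\,\Delta u\,dA$, since the latter integral is positive.

Near $\T$, let $Y$ be a local branch of $\Xi^{1/2}$. It is real on $\T$, and $|Y'|=\frac12|z|^{-N/2-1}|S|$, where $S=NQ-2zQ'=QH$ is a polynomial of degree $N$ with no zeros in $\D$. Comparing linear factors gives $|S(t\zeta)|\le2^N|S(r\zeta)|$ for $r\le t\le1$ and $\zeta\in\T$. Integrating along radii, we obtain
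\[
|\Im Y(z)|\le C(1-|z|)\,|Y'(z)|,\qquad \tfrac12<|z|<1 .
\]
Now
\[
u=\frac{\omega|z|^{2N}|Y|^4}{4|Y'|^2},\qquad \chi=\frac{2(\Im Y)^2}{|Y|^2},\qquad |\nabla\chi|\le\frac{4|\Im Y|\,|Y'|}{|Y|^2}.
\]
Thus $u\chi\le C(1-|z|)^2$ and $u|\nabla\chi|\le C(1-|z|)$ near $\T$. Near $0$, we have $u\le C|z|^{N+2}$ and $|\nabla\chi|\le C/|z|$.

Let $\sigma_\delta$ be a standard radial cutoff that vanishes within $\delta$ of $\T\cup\{0\}$ and equals $1$ beyond $2\delta$. The preceding bounds give
\[
\int_\D\sigma_\delta\chi\,\Delta u\,dA=\int_\D u\,\Delta(\sigma_\delta\chi)\,dA=\int_\D\sigma_\delta\,u\,\Delta\chi\,dA+O(\delta).
\]
Letting $\delta\to0$ finishes the proof.
\end{proof}

\begin{Theorem}\label{sharp}
Let $2\le p<\infty$, and let $k$ be a polynomial of degree $n$. Then the solution of \eqref{problem} is $f=BP^{2/p}$, where $P$ is a polynomial of degree at most $n$ with no zeros in $\D$, and $B$ is a Blaschke product of degree at most $n$. The bound on $B$ is attained.
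\end{Theorem}

\begin{proof}
Corollary \ref{rational}, with $s=1$, $b_1=0$, and $n_1=n+1$, gives everything except the bound on $B$. Suppose that $f$ has $N=n+1$ zeros $a_1,\dots,a_N$ in $\D$, counted with multiplicity. Put
\[
\Pi=\prod_{j=1}^N(z-a_j),\qquad \Pi^*=\prod_{j=1}^N(1-\overline{a_j}z),\qquad
\omega=\frac{|f|^p}{|\Pi\,\Pi^*|^2}=\Big|\frac f\Pi\Big|^p\,|\Pi|^{p-2}\,\Big|\frac1{\Pi^*}\Big|^2 .
\]
Because $p\ge2$ and $f$ is bounded, $\omega$ satisfies the hypothesis of Lemma \ref{positive}.

The function $g=z^Nf/(\Pi\,\Pi^*)$ belongs to $A^p$ and vanishes to order $N$ at $0$. So $L(g)=0$. Taking real parts in \eqref{BJ} gives
\begin{equation}\label{zero}
\int_\D\omega\,|z|^{2N}\,\Re\frac{\Pi\,\Pi^*}{z^N}\,dA=0 .
\end{equation}

For $\alpha\in\T$, the polynomial $Q_\alpha=\Pi+\alpha\Pi^*$ has degree $N$. Its zeros lie on $\T$, since they solve $\Pi/\Pi^*=-\alpha$. The function $\Xi_\alpha=\overline\alpha\,Q_\alpha^2/z^N$ equals $|Q_\alpha|^2$ on $\T$, and expanding the square shows that
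\[
\frac{\Pi\,\Pi^*}{z^N}=\frac12\int_\T\Xi_\alpha\,dm(\alpha).
\]
By Lemma \ref{positive} and Fubini's theorem, the integral in \eqref{zero} is positive. This contradiction shows that $\deg B\le n$.

Finally, if $k=z^n$, then \eqref{BJ} shows that $f$ is a multiple of $z^n$.
\end{proof}

\section{Concluding Remarks and Open Questions}\label{concl}

\begin{Remark}[The range $1\le p<2$]
Theorem \ref{uniform} bounds the number of zeros for polynomial kernels of degree $n$ in this range too, but its proof gives no explicit constant. We do not know whether the bound $n$ remains valid. The proof of Theorem \ref{sharp} does not extend, because $\omega$ is unbounded near a simple zero of $f$.
\end{Remark}

\begin{Remark}[Several nodes]
When $p=2$, the extremal function of \eqref{pointev} is a multiple of its kernel, and so it has at most $d-2$ zeros. It would be interesting to know whether $\deg B\le d-2$ for other values of $p$.
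\end{Remark}

\begin{Remark}[The case $0<p<1$]
Lemma \ref{liouville} holds for every $p>0$. We used $p\ge1$ in Section \ref{prelim} and in the estimate $|I|^{p-1}\le1$ of Proposition \ref{potential}. Is the Blaschke product still finite when $p<1$?
\end{Remark}

\begin{thebibliography}{99}

\bibitem{BCFKMM} C. B\'en\'eteau, R. Cheng, C. Felder, D. Khavinson, M. Manolaki, and K. Maronikolakis, \emph{Metric projections, zeros of optimal polynomial approximants, and some extremal problems in Hardy spaces}, arXiv preprint, 2025.

\bibitem{BK1} C. B\'en\'eteau and D. Khavinson, \emph{A survey of linear extremal problems in analytic function spaces}, in Complex Analysis and Potential Theory, CRM Proc. Lecture Notes 55, Amer. Math. Soc., 2012.

\bibitem{BK2} C. B\'en\'eteau and D. Khavinson, \emph{Selected problems in classical function theory}, in Invariant Subspaces of the Shift Operator, Contemp. Math. 638, Amer. Math. Soc., 2015.

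\bibitem{BS} O. F. Brevig and \O. S\o vik, \emph{Extremals for linear functionals on $H^p$ are outer when $0<p<1$}, arXiv:2610.21788, 2026.

\bibitem{Duren} P. L. Duren, \emph{Theory of $H^p$ Spaces}, Academic Press, 1970.

\bibitem{DKSS} P. Duren, D. Khavinson, H. S. Shapiro, and C. Sundberg, \emph{Contractive zero-divisors in Bergman spaces}, Pacific J. Math. 157 (1993).

\bibitem{Fe1} T. Ferguson, \emph{Extremal problems in Bergman spaces and an extension of Ryabykh's theorem}, Illinois J. Math. 55 (2011).

\bibitem{Fe2} T. Ferguson, \emph{Solution of extremal problems in Bergman spaces using the Bergman projection}, Comput. Methods Funct. Theory 14 (2014).

\bibitem{He} H. Hedenmalm, \emph{A factorization theorem for square area-integrable analytic functions}, J. Reine Angew. Math. 422 (1991).

\bibitem{Ja} R. C. James, \emph{Orthogonality and linear functionals in normed linear spaces}, Trans. Amer. Math. Soc. 61 (1947).

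\bibitem{KMS} D. Khavinson, J. E. McCarthy, and H. S. Shapiro, \emph{Best approximation in the mean by analytic and harmonic functions}, Indiana Univ. Math. J. 49 (2000).

\bibitem{KS} D. Khavinson and M. Stessin, \emph{Certain linear extremal problems in Bergman spaces of analytic functions}, Indiana Univ. Math. J. 46 (1997).

\bibitem{MR} A. J. Macintyre and W. W. Rogosinski, \emph{Extremum problems in the theory of analytic functions}, Acta Math. 82 (1950).

\bibitem{Ry} V. G. Ryabykh, \emph{Extremal problems for summable analytic functions}, Sibirsk. Mat. Zh. 27 (1986).

\bibitem{We} G. S. Weiss, \emph{A homogeneity improvement approach to the obstacle problem}, Invent. Math. 138 (1999).

\end{thebibliography}

\end{document}
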